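# Clustering and shattering of loopy random graphs with unbounded degree distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum entropy ensemble of graphs with prescribed degrees and weight $e^{\alpha\,\mathrm{Tr}\mathbf A^3}$, for degree distributions with a finite moment of order greater than two. Aguirre López and Coolen analysed its transitions non-rigorously for bounded degrees, and asked whether unbounded degrees allow a transition at a size-independent value of $\alpha$. We prove that they do. If the degree tail decays at exponential rate $s$, the clustering transition converges to $\alpha=s/2$. Below this point their formula for the loop density is asymptotically exact. Above it the loop density is $N^{-s/(2\alpha)+o(1)}$, and almost all triangles lie in isolated cliques. These results follow from a sharp threshold for general degree sequences, which lies at $\frac12\log\log N$ for Poissonian degrees and has order $N^{-1/\gamma}\log N$ for power laws. We also prove that, for $\alpha$ of order $\log N$, the degree classes shatter one at a time.

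## 1. Introduction

A null model for an observed network should keep the features considered important and randomize the rest. Degrees and triangles are usually the first two such features. Controlling triangles alone leads to the condensation found by Strauss [2], so it is natural to fix all degrees and then reward triangles.

Foster et al. [3] simulated this ensemble. They found one jump in the triangle count for regular graphs, and many jumps for heterogeneous ones. Aguirre López and Coolen developed an approximate theory, first for regular graphs [4] and then for general degree distributions [1]. They distinguished a connected, a clustered and a disconnected regime, and gave a formula for the loop density in the first. For maximum degree $q$ they estimated that shattering occurs at $\alpha\approx\log N/(2q+2)$. For unbounded degrees they listed three possible limits of the clustering point (infinity, a positive constant, or zero) and left the question open.

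Several related results are rigorous. Van der Hoorn, Lippner and Mossel [5] settled a conjecture of Collet and Eckmann [6] and showed that regular graphs with many triangles typically contain them in cliques or near-cliques. Cooper, Dyer and Greenhill [7] established Poisson behaviour in the present ensemble when the bias and the maximum degree are small enough. Upper tails of subgraph counts have been studied in Erdős–Rényi graphs [8–10] and in random regular graphs [11]. To our knowledge, the transition has not been located for any unbounded degree distribution.

In this paper we locate it, show that all three limits occur, and determine the loop density and the graph structure beyond it. We use switchings [12], the idea of reducing a large deviation to a dense core [8], and a rounding theorem from correlation clustering [13]. Section 4.3 adapts the counting argument of [5].

## 2. The model

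Let $k_1\ge\dots\ge k_N$ be a graphical degree sequence. A simple graph $G$ with these degrees, adjacency matrix $\mathbf A$ and $T$ triangles has probability

$$\mathbb P_\alpha(G)=\frac{e^{\alpha\,\mathrm{Tr}\mathbf A^3}}{Z(\alpha)},\qquad \mathrm{Tr}\mathbf A^3=6T,\qquad \alpha\ge0 .$$

As in [1], the loop density is $m(\alpha)=6\langle T\rangle/N$, and $r$ is the number of nodes on triangles divided by $T$. Thus $r=3$ when the triangles are disjoint. We write $\mathbb P$ and $\mathbb E$ for the uniform case $\alpha=0$, and $n_k$ for the number of nodes of degree $k$. We also put

$$L=\log N,\quad \beta=6\alpha,\quad z=e^\beta,\quad \mathcal Z=\frac{Z(\alpha)}{Z(0)}=\mathbb E z^T,$$

$$q=k_1,\quad S=\sum_ik_i,\quad \nu=\frac1S\sum_ik_i(k_i-1),\quad \lambda=\frac{\nu^3}6 .$$

Throughout we assume that, for fixed $\eta,C_0>0$,

$$\sum_ik_i^{2+\eta}\le C_0N,\qquad \sum_ik_i(k_i-1)\ge N/C_0. \tag{1}$$

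Then $S\asymp N$, $\nu\asymp1$ and $q^2\le N^{1-c}$. Here $c$ and $C$ denote positive constants that may change from line to line. The parameter $\alpha$ may depend on $N$, and "whp" means with $\mathbb P_\alpha$-probability tending to one.

A subgraph $H$ is identified with its edge set, of size $|H|$. It is *admissible* if each node $i$ has degree at most $k_i$ in $H$. Define

$$h=\max\{j:k_{j+1}\ge j\},\qquad \rho=\max_{H\ne\emptyset\text{ admissible}}\frac{T(H)}{|H|},\qquad \alpha_1=\frac{\log(N/h^2)}{6\rho}. \tag{2}$$

The largest admissible clique has $h+1$ nodes, and (1) gives $\log(N/h^2)\asymp L$. Moreover,

$$\frac{h-1}3\le\rho\le\min\Big\{\frac{h-1}2,\frac{q-1}3\Big\}. \tag{3}$$

The lower bound comes from that clique. For the first upper bound, node $i$ has at most $\min(i-1,k_i)\le h$ neighbours of smaller index, and we count each triangle at its last node. For the second, an edge lies on at most $q-1$ triangles.

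### 2.1 Main results

We say that the ensemble is in the *connected regime* if

$$\mathcal Z\sim e^{\lambda(e^{6\alpha}-1)},\qquad m(\alpha)\sim\frac{\nu^3e^{6\alpha}}N,\qquad\text{and whp no two triangles share a node.} \tag{4}$$

The middle formula is the one proposed in [1]. For the sharp threshold we use the condition

$$h\to\infty,\qquad k_{\lceil\delta h\rceil}\le hN^{o(1)}\quad\text{for every fixed }\delta>0. \tag{5}$$

It holds whenever $h\to\infty$ and $q=N^{o(1)}$, and also for power laws.

**Theorem 1 (clustering).** *Fix $\epsilon>0$.*

1. *There is $c>0$ such that (4) holds for $\alpha\le cL/h$.*
2. *Under (5), (4) holds for $\alpha\le(1-\epsilon)\alpha_1$.*
3. *If $h\to\infty$ and $(1+\epsilon)\alpha_1\le\alpha=o(L)$, then whp at least $c_\epsilon h^3$ triangles share an edge with another triangle. If also $\alpha=O(1)$, then $r\to0$ in probability.*

Beyond the transition, a cutoff degree decides which nodes form cliques. Put

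$$k_*=\frac L{2\alpha},\qquad M(x)=\sum_{i:\,k_i>x}k_i^2,\qquad g_k=k!\,e^{\alpha k(k-1)}S^{-k/2}.$$

Let $j_k^*$ be the least integer $j\ge0$ with $g_k^{k+1}\binom{n_k-(k+1)j}{k+1}\le j+1$. An *isolated clique* is a connected component that is a complete graph.

**Theorem 2 (shattering).** *Let $k_*\to\infty$ and $k_*=N^{o(1)}$. Fix $\epsilon>0$ and put $M_+=M((1+\epsilon)k_*)$. Suppose either that $q=N^{o(1)}$ and $M_+\ge N^\epsilon$, or that $M_+=N^{1-o(1)}$.*

1. *Whp a fraction $1-o(1)$ of the triangles lies in isolated cliques with more than $\frac34k_*$ nodes. In particular $r\to0$ in probability.*
2. *For every fixed $\delta>0$,*
$$(1-o(1))\,M((1+\delta)k_*)\le Nm(\alpha)\le(1+o(1))\,M((1-\delta)k_*).$$
3. *If also $M(k_*/2)\le N^{1-\epsilon}$, then*
$$Nm(\alpha)\sim\sum_{k\ge3k_*/4}(k+1)k(k-1)\,j_k^*.$$

The next result covers bounded and unbounded distributions alike. For bounded ones it proves the leading term of the shattering point estimated in [1].

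**Theorem 3 (extensive shattering).** *Let $n_k/N\to p(k)$ for all $k$, and let $\alpha=aL$ with $a>0$ fixed. Then*

$$\frac{\log\mathcal Z}{NL}\to\sum_kp(k)\,k(k-1)\Big(a-\frac1{2(k+1)}\Big)_+ .$$

*Suppose $2a(k+1)\ne1$ for all $k$, and call $k\ge2$ active if $2a(k+1)>1$. Then $m\to\sum_{k\text{ active}}p(k)k(k-1)$. Whp, with $o(N)$ exceptions, nodes of active degree lie in isolated cliques and the other nodes lie on no triangle.*

Now draw the degrees independently from a distribution $p$ with a finite $(2+\eta)$th moment and some mass on $k\ge2$, raising one degree by one if the sum is odd. The following statements hold in probability over the degrees.

**Corollary 4.** *Suppose that $s=-\lim_{x\to\infty}x^{-1}\log\sum_{k>x}p(k)$ exists in $[0,\infty]$. Then $\alpha_1\to s/2$, and for fixed $\alpha$*

$$m(\alpha)=\begin{cases}(1+o(1))\,\nu^3e^{6\alpha}/N,&\alpha<s/2,\\ N^{-s/(2\alpha)+o(1)},&\alpha>s/2.\end{cases}$$

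*In the second case whp almost all triangles lie in isolated cliques. For every fixed $\alpha$ we have $m(\alpha)\to0$.*

For the three unbounded families considered in [1] we obtain the following.

| $p(k)$ | Clustering point $\alpha_1$ | Loop density beyond it |
|---|---|---|
| Poissonian | $\sim\frac12\log L$ | $N^{-1/(2a)+o(1)}$ at $\alpha=a\log L$, $a>\frac12$ |
| $\propto e^{-sk}$ | $\to s/2$ | $\asymp L^{2+s/\alpha}N^{-s/(2\alpha)}$ at fixed $\alpha>s/2$ |
| $\sim Ak^{-\gamma}$, $\gamma>3$ | $\sim\frac{(\gamma-2)L}{6\gamma\rho}\asymp N^{-1/\gamma}L$ | $\sim\frac A{\gamma-3}(2\alpha/L)^{\gamma-3}$ at fixed $\alpha>0$ |

In the first two rows shattering has already occurred at $(1+\epsilon)\alpha_1$. Power laws behave differently.

**Proposition 5 (clustered regime).** *Let $p(k)\sim Ak^{-\gamma}$ with $\gamma>3$, and let $(1+\epsilon)\alpha_1\le\alpha\le N^{-\epsilon-1/(\gamma+1)}$. Then $r\to0$ in probability, but whp there is no isolated clique with four or more nodes.*

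## 3. The connected regime

### 3.1 Three estimates

For an admissible $H$ with degrees $d_i$, define

$$\pi(H)=S^{-|H|}\prod_i\frac{k_i!}{(k_i-d_i)!},$$

and let $\pi(H)=0$ otherwise. Then $\pi(H)\le\prod_{uv\in H}k_uk_v/S$, and $\pi(H\cup J)\le\pi(H)\pi(J)$ for edge-disjoint $H$ and $J$. The sum of $\pi$ over all triangles is at most $\lambda$. Let $R(n)=\prod_{j=0}^{n-1}(1-2j/S)^{-1}$.

The following lemmas are proved in Appendices A and B.

**Lemma 1.** *(a) If $F$ and $J$ are edge-disjoint and $|F|\le S/4$, then*
$$\mathbb P(F\cup J\subset G)\le6^{|J|}\pi(J)\,\mathbb P(F\subset G).$$
*(b) If $2|H|\le(1-\epsilon)S$, then $\mathbb P(H\subset G)=\pi(H)R(|H|)\,e^{O_\epsilon(|H|q^2/S)}$.*

A *diamond* is a pair of triangles sharing an edge.

**Lemma 2.** *There is $\theta\in(0,1)$ such that, for every admissible $F$,*

$$\sum_HN^{\theta|H\setminus F|}\,\pi(H\setminus F)\le\exp\big(N^{-\theta}(|F|+1)\big).$$

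*The sum is over admissible $H\supseteq F$ in which each edge of $H\setminus F$ lies in a diamond of $H$.*

**Lemma 3.** *Let every edge of $K$ lie on at least $t\ge2$ triangles of $K$, and put $\epsilon_t=(1+2\log t)/t$. Every $F\subseteq K$ has a subset $F_0$ with $|F_0|\le\epsilon_t|F|$ such that each edge of $F\setminus F_0$ joins the ends of a two-edge path in $(K\setminus F)\cup F_0$.*

Let $G^\diamond$ be the union of the diamonds of $G$. A triangle in no diamond is *lone*. Lone triangles share no edge with each other or with $G^\diamond$. If there are $T_1$ of them, then $T=T_1+T(G^\diamond)$.

Given a node set $V_0$ and an integer $t\ge2$, the *core* $K$ is the largest subgraph of $G-V_0$ in which each edge lies on at least $t$ triangles. It is obtained from $G^\diamond-V_0$ by repeatedly deleting edges that lie on fewer than $t$ triangles. Hence

$$T(G^\diamond)\le T(K)+tX+T_0,\qquad X=|G^\diamond\setminus K|, \tag{6}$$

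where $T_0$ counts the triangles of $G^\diamond$ that meet $V_0$.

### 3.2 Proof of Theorem 1, parts 1 and 2

Fix $\kappa>0$ with $N^{2\kappa}q^2=o(N)$. In all three parts of the theorem we may assume $z\le N^{\kappa/2}$.

*Lower bounds.* Let $H$ be admissible, possibly empty, with $\sum_{i\in V(H)}k_i^2=o(N)$. Put $\nu_H=\nu-S^{-1}\sum_{i\in V(H)}k_i(k_i-1)$. For $j\le N^\kappa$, the sets $I$ of $j$ node-disjoint triangles avoiding $V(H)$ satisfy

$$\sum_I\pi(I)\ge\frac{(\nu_H-3jq^2/S)^{3j}}{6^jj!}=(1-o(1))\frac{(\nu_H^3/6)^j}{j!}.$$

When $H\subset G$ we have $z^T\ge z^{T(H)}\sum_{I\subset G}(z-1)^j$, summed over these sets for all $j\le N^\kappa$. Apply Lemma 1(b) to $H\cup I$, and note that $z(\nu-\nu_H)\le2z|H|q^2/S=o(|H|)$. This gives

$$\mathcal Z\ge(1-o(1))\,z^{T(H)}\pi(H)\,e^{-|H|}\,e^{\lambda(z-1)}. \tag{7}$$

With $H=\emptyset$ and the identity $Tz^T=z\sum_j(j+1)\binom T{j+1}(z-1)^j$, the same calculation gives

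$$\mathbb E[Tz^T]\ge(1-o(1))\,\lambda z\,e^{\lambda(z-1)}. \tag{8}$$

*Upper bounds.* Let $T_1^H$ count the lone triangles that share no edge with $H$, and put $\Omega(H)=\mathbb E[z^{T_1^H};H\subset G]$. Lemma 1, applied separately to $|J|\le N^\kappa$ and $|J|>N^\kappa$, shows that every graph $J$ satisfies

$$\mathbb P(J\subset G)\le\big(1+o(1)+2^{-N^\kappa}12^{|J|}\big)\pi(J).$$

Expand $z^{T_1^H}$ as a sum over sets of lone triangles, with weight $z-1$ per triangle. Since $2^{-N^\kappa}e^{12^3\lambda z}\to0$, we obtain, uniformly in $H$,

$$\Omega(H)\le\big(1+o(1)\,12^{|H|}\big)\,\pi(H)\,e^{\lambda(z-1)}. \tag{9}$$

We claim that (4) follows from

$$\Sigma:=\sum_H50^{|H|}\pi(H)\,z^{T(H)}\to0, \tag{10}$$

where $H$ runs over the non-empty admissible unions of diamonds. Indeed,

$$\mathbb E[z^T;G^\diamond=H]\le z^{T(H)}\Omega(H),$$

$$\mathbb E[Tz^T;G^\diamond=H]\le z^{T(H)}\Big(T(H)\Omega(H)+z\sum_\tau\Omega(H\cup\tau)\Big),$$

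where $\tau$ runs over triangles edge-disjoint from $H$. By (9), (10) and $T(H)\le4^{|H|}$, the non-empty $H$ contribute negligibly. The term $H=\emptyset$ matches (7) and (8).

It remains to exclude two lone triangles with a common node. By (9), that event has $\mathbb P_\alpha$-probability at most

$$Cz^2S^{-6}\Big(\sum k_i^4\Big)\Big(\sum k_i^2\Big)^4=O(z^2q^2/N)=o(1).$$

*Proof of (10) in part 1.* By (3), $z^{T(H)}\le N^{3c|H|}$. For small $c$, Lemma 2 with $F=\emptyset$ gives $\Sigma\le e^{N^{-\theta}}-1$.

*Proof of (10) in part 2.* Put $\ell=\log(N/h^2)$. Fix a small $\delta>0$, let $t=\lfloor\delta h\rfloor$, and let $V_0$ consist of the first $t$ nodes. All other degrees are at most $D=k_{t+1}\le hN^{o(1)}$.

Let $K$ be the core of $H$. In (6) we have $T_0\le t|H|$ and $T(K)\le\rho|K|$. Also $\beta\rho\le(1-\epsilon)\ell$ and $\beta h\le4L$. Therefore

$$z^{T(H)}\le e^{(1-\epsilon)\ell|K|}\,N^{4\delta|K|+8\delta X}.$$

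If $8\delta<\theta$, Lemma 2 performs the sum over all $H$ with a given core. The empty core contributes at most $e^{N^{-\theta}}-1$.

To count cores with $n\ge1$ edges, apply Lemma 3 with $F=K$. There are at most $N^{2\epsilon_tn}$ choices of $F_0$. The other edges are chosen among at most $D\epsilon_tn$ pairs, in at most $(e+eD\epsilon_t)^n$ ways. Since $\epsilon_t\to0$ and $D\epsilon_t\le N^{o(1)}$, there are $N^{o(n)}$ cores. Each has $\pi(K)\le(D^2/S)^n\le(e^{-\ell}N^{o(1)})^n$. Thus

$$\Sigma\le o(1)+\sum_{n\ge1}\big(e^{-\epsilon\ell}N^{4\delta+o(1)}\big)^n,$$

which tends to zero for small $\delta$. ∎

## 4. The clustered and disconnected regimes

### 4.1 The onset of clustering

We prove part 3 of Theorem 1. Let $H$ attain the maximum $\rho$ in (2). Each of its edges lies on at least $\rho$ triangles, since otherwise deleting that edge would increase the ratio. So its nodes have degree at least $\rho$ in $H$. It follows that

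$$|H|\ge\rho^2/2,\qquad \sum_{i\in V(H)}k_i^2=o(N),\qquad \pi(H)\ge\Big(\frac{\rho^2}{e^2S}\Big)^{|H|}.$$

Since $\beta\rho\ge(1+\epsilon)\log(N/h^2)$ and $\rho\asymp h$, (7) yields

$$\log\mathcal Z\ge\lambda(z-1)+|H|\big(\beta\rho-\log(N/h^2)-C\big)\ge\lambda(z-1)+2c_\epsilon\beta h^3 .$$

Consequently

$$\mathbb P_\alpha\big(T(G^\diamond)\le c_\epsilon h^3\big)\le e^{c_\epsilon\beta h^3}\,\Omega(\emptyset)/\mathcal Z\to0 .$$

For fixed $\zeta>1$, Lemmas 1(a) and 2 give $\mathbb E\,\zeta^{T_1+|G^\diamond|}\le C_\zeta$. Hence

$$\mathbb P_\alpha\big((T_1+|G^\diamond|)\log\zeta>\beta T+h\big)\le C_\zeta e^{-h}. \tag{11}$$

At most $3(T_1+|G^\diamond|)$ nodes lie on triangles, so whp $r\le3(\beta+o(1))/\log\zeta$. As $\zeta$ is arbitrary, $r\to0$ when $\alpha$ is bounded. ∎

### 4.2 The gas of isolated cliques

We now prove Theorem 2. Let $k_*\le D=N^{o(1)}$. Consider vectors $\mathbf j=(j_k)$, indexed by $\frac34k_*\le k\le D$, with $0\le j_k\le n_k/(k+1)$. Put

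$$|\mathbf j|=\sum_kj_k,\qquad e_{\mathbf j}=\sum_k\tbinom{k+1}2j_k,\qquad B(\mathbf j)=\sum_k\tbinom{k+1}3j_k,$$

$$W_k(j)=\frac{n_k!\;g_k^{(k+1)j}}{(n_k-(k+1)j)!\,(k+1)!^{\,j}\,j!},\qquad W(\mathbf j)=R(e_{\mathbf j})\prod_kW_k(j_k).$$

The product $\prod_kW_k(j_k)$ is the sum of $z^{T(H)}\pi(H)$ over all graphs $H$ that consist, for each $k$, of $j_k$ disjoint $(k+1)$-cliques on nodes of degree $k$. By (1), $e_{\mathbf j}=o(N)$.

The next lemma, proved in Appendix C, says that these configurations dominate.

**Lemma 4.** *Let $k_*\to\infty$. One can assign to every $G$ a vector $\mathbf j(G)$ and a number $Y(G)\ge0$ with the following properties, uniformly in $\mathbf j$.*

*(a) $\mathcal Z\ge W(\mathbf j)\exp(-N^{-c}|\mathbf j|)$.*

*(b) $\mathbb E[z^Te^Y;\mathbf j(G)=\mathbf j]\le W(\mathbf j)\exp\big(N^{-c}|\mathbf j|+\beta M(D)+N^{o(1)}\big)$.*

*(c) Let $1\le D_1\le D$ and $E=CD_1^3Y+M(D_1)$. Then $|T-B(\mathbf j(G))|\le E$, and at most $E$ triangles lie outside isolated cliques with more than $\frac34k_*$ nodes.*

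Choose $k_*\le D_1\le D=N^{o(1)}$ such that

$$M(D_1)+LD_1^3M(D)=o(M_+).$$

Under the first hypothesis of the theorem, take $D_1=D=q$. Under the second, such a choice exists because $M(x)\le C_0Nx^{-\eta}$.

Let $\mathbf j\mapsto\mathbf j'$ be any deterministic map. There are at most $(N+1)^D$ vectors. By (a), (b) and Markov's inequality, with probability at least $1-N^{-2}$ the vector $\mathbf j=\mathbf j(G)$ satisfies

$$Y+\log\frac{W(\mathbf j')}{W(\mathbf j)}\le N^{-c}(|\mathbf j|+|\mathbf j'|)+\beta M(D)+N^{o(1)}. \tag{12}$$

Since $T\le CN$, the exceptional event does not affect $\langle T\rangle$.

*Parts 1 and 2.* We may assume $\delta\le\epsilon$. We have

$$\frac{W_k(j+1)}{W_k(j)}=\frac{g_k^{k+1}}{j+1}\binom{n_k-(k+1)j}{k+1},\qquad \log g_k=\frac{kL}2\Big(\frac k{k_*}-1+o(1)\Big). \tag{13}$$

So, when there is room for it, one more clique of degree $k$ changes $\log W$ by $\binom{k+1}2L\,(k/k_*-1+o(1))$.

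Obtain $\mathbf j'$ from $\mathbf j$ by making $j_k$ maximal for $k>(1+\delta)k_*$ and zero for $k\le(1-\delta)k_*$. Then

$$\log\frac{W(\mathbf j')}{W(\mathbf j)}\ge c\,\alpha\sum_kk^3|j_k-j_k'|,$$

$$(1-o(1))\,M((1+\delta)k_*)\le6B(\mathbf j')\le M((1-\delta)k_*).$$

Since $1/\alpha\le N^{o(1)}$ and $M_+\ge N^c$, inequality (12) gives $B(\mathbf j)\sim B(\mathbf j')$ and $E=o(B(\mathbf j))$. Parts 1 and 2 now follow from Lemma 4(c).

*Part 3.* Here the first hypothesis holds, so $M(D)=0$. Also $e_{\mathbf j}\le N^{1-\epsilon}$, so $\log R(e_{\mathbf j})\le N^{-c}|\mathbf j|$.

The ratio in (13) is a non-increasing function of $j$ divided by $j+1$, and it first drops to at most one at $j_k^*$. It is therefore at most $(j_k^*+1)/(j+1)$ for $j\ge j_k^*$, and at least $j_k^*/(j+1)$ for $j<j_k^*$. For $y_k=|j_k-j_k^*|\ge1$, multiplying these ratios gives

$$\log\frac{W_k(j_k^*)}{W_k(j_k)}\ge\frac{y_k(y_k-1)}{2(j_k+j_k^*)}.$$

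Take $\mathbf j'=\mathbf j^*$ in (12). The first two parts give $|\mathbf j|\ge N^c$. Hence $y_k\le N^{-c}(|\mathbf j|+|\mathbf j^*|)$ for all $k$, and so $T\sim B(\mathbf j)\sim B(\mathbf j^*)$. ∎

### 4.3 Extensive shattering

We prove Theorem 3. For the lower bound, fix $D$ and place a fraction $1-\epsilon$ of each active class $k\le D$ in cliques. The argument for Lemma 4(a) applies with an error $e^{O(N)}$. For fixed $k$,

$$\log W_k(j)=j\,[(k+1)\log g_k+kL]+O(N)=j(k+1)\,k(k-1)\Big(a-\frac1{2(k+1)}\Big)L+O(N).$$

Letting $\epsilon\to0$ and $D\to\infty$ gives the required bound.

For the upper bound, let $H$ be the union of the triangles of $G$ on nodes of degree at most $D$. Let $t_e$ count the triangles of $H$ on the edge $e$, and put $\Phi=\sum_et_e/(t_e+2)$.

Following [5], order the nodes at random. An edge has a common neighbour in $H$ preceding both of its ends with probability $t_e/(t_e+2)$. So in some order at least $\Phi$ edges have this property. Let $F_0$ be the set of the other edges of $H$.

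The graph $H$ arises from $F_0$ by repeatedly closing two-edge paths, and recording one bit per path takes at most $ND^2$ bits. Hence at most $\binom{N^2}j2^{ND^2}\le N^je^{O(N)}$ graphs $H$ have $|F_0|=j$. By Lemma 1, each occurs with probability at most $N^{-|H|}e^{O(N)}$. Since $\Phi\le|H|-j$, we get $\mathbb EN^\Phi\le e^{O(N)}$.

Let $\varphi(t)=t\,(2a-1/(t+2))$. This function is convex with $\varphi(0)=0$, and $t_e\le k_v-1$ at both ends $v$ of $e$. Therefore

$$\frac{\beta T(H)}L-\Phi=\frac12\sum_v\sum_{e\ni v}\varphi(t_e)\le\sum_v\frac{k_v}2\,\varphi(k_v-1)_+ . \tag{14}$$

The triangles outside $H$ number at most $M(D)\le C_0ND^{-\eta}$. Letting $D\to\infty$ proves the limit of the free energy. Convexity in $a$ gives the limit of $m$.

For the structure, consider the slack $\varphi(k_v-1)_+-\varphi(t_e)$ at a half-edge $(v,e)$. It vanishes only if $t_e=k_v-1$ for active $k_v$, or $t_e=0$ for inactive $k_v$. On any bounded range of degrees, a non-zero slack is bounded away from zero. The matching bounds show that whp the total slack is an arbitrarily small multiple of $N$ when $D$ is large. By (1), large degrees carry an arbitrarily small fraction of the half-edges. So an arbitrarily small fraction of the edges have positive slack at an end, or meet a node of degree above $D$.

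Consider a node with no such edge. If its degree is inactive, it lies on no triangle. If its degree is active, its neighbours are mutually adjacent and have the same degree as it does, so it lies in an isolated clique. ∎

### 4.4 Results for specific degree distributions

*Proof of Corollary 4.* Let $0<s<\infty$. A union bound and binomial concentration give $h\sim q\sim L/s$, and $M(xL)=N^{1-sx+o(1)}$ for $0<x<1/s$. By (3), $\alpha_1\to s/2$, and Theorems 1 and 2 give the two cases.

If $s=\infty$, then $h=o(L)$ and part 1 of Theorem 1 applies. If $s=0$, then $h/L\to\infty$ and $M(xL)=N^{1-o(1)}$ for all $x>0$, so Theorem 2 applies.

For $\alpha>s/2$, Theorem 2 also gives $m\le Ck_*^{-\eta}\to0$. Monotonicity of $m$ covers $\alpha=s/2$. ∎

*The table.* For Poissonian degrees, $h\sim q\sim L/\log L$, and $M(xL/\log L)=N^{1-x+o(1)}$ for $0<x<1$. The first row follows.

For $p(k)\propto e^{-sk}$, fixed $\alpha>s/2$ and $k\asymp L$, Stirling's formula gives

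$$\log g_k=\alpha k\,(k-k_0+O(1)),\qquad k_0=\frac{L-2\log L}{2\alpha}.$$

Thus $j_k^*=0$ for $\frac34k_*\le k\le k_0-C$, and $j_k^*$ is maximal for $k\ge k_0+C$. Part 3 of Theorem 2 gives $m\asymp k_0^2e^{-sk_0}$, which is the second row.

For the power law, $h\sim(AN/(\gamma-1))^{1/\gamma}$ and $k_{\lceil\delta h\rceil}\sim\delta^{-1/(\gamma-1)}h$, so (5) holds. Also $M(x)\sim NAx^{3-\gamma}/(\gamma-3)$ for $x\asymp L$. This gives the third row.

*Proof of Proposition 5.* We may take $\epsilon$ small. Theorem 1 gives $r\to0$. An isolated $(k+1)$-clique requires $n_k\ge k+1$. By the binomial tail bound, with probability tending to one this forces $k\le N^{\epsilon/2+1/(\gamma+1)}\le N^{1/4}$, and hence $\beta k\to0$. By (11), whp at most $S/8$ edges lie on triangles. We restrict to this event.

Fix $k+1$ nodes of degree $k\ge3$, put $n=\binom{k+1}2$, and suppose these nodes form a clique. For each of its edges $uv$ in turn, choose an unused oriented edge $xy$ of $G$ on no triangle, and replace $uv,xy$ by $ux,vy$. At each step at least $S/2$ choices keep the graph simple.

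Only the triangles of the clique are lost, which costs a factor at most $e^n$ in weight. Each resulting graph arises in at most $k!^{\,k+1}\le k^{2n}$ ways. The clique therefore has probability at most $(2ek^2/S)^n$. Finally,

$$\sum_{3\le k\le N^{1/4}}N^{k+1}\big(2ek^2/S\big)^{k(k+1)/2}\to0 .\qquad∎$$

## 5. Discussion

All three limits of $\alpha_1$ listed in [1] occur, and the exponential decay rate of the degree tail selects between them. For the exponential distribution of mean $\bar k$ used there, the transition converges to $\frac12\log(1+1/\bar k)$.

The interpretations attached to two of these limits in [1] need to be revised. A finite limit does not give a first order transition of the free energy per node: it gives a kink in the exponent of $m$. A vanishing limit does not give a finite loop density at fixed $\alpha$. For power laws that density still decays, although only as a power of $\log N$.

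The tail also determines whether the clustered regime survives. For Poissonian and exponential degrees its relative width tends to zero. For power laws it extends over a polynomial range of $\alpha$. The limits are approached slowly, as the $\log\log N$ term in $k_0$ shows, so they should not be read as accurate values for small networks.

Some questions remain open. For power laws we have only placed the shattering point between $N^{-1/(\gamma+1)-o(1)}$ and $N^{-o(1)}$, and the ratio $\rho/h$ is only bounded by (3). For bounded degrees we give the order of the clustering point but not its constant. Infinite variance and the mixing time of edge swaps are not treated.

## References

1. F. Aguirre López and A. C. C. Coolen, Transitions in loopy random graphs with fixed degrees and arbitrary degree distributions, arXiv:2008.11002.
2. D. Strauss, On a general class of models for interaction, *SIAM Rev.* 28 (1986) 513.
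3. D. Foster, J. Foster, M. Paczuski and P. Grassberger, Clustering phase transitions and hysteresis: pitfalls in constructing network ensembles, arXiv:0911.2055.
4. F. Aguirre López and A. C. C. Coolen, Imaginary replica analysis of loopy regular random graphs, arXiv:1907.06703.
5. P. van der Hoorn, G. Lippner and E. Mossel, Regular graphs with many triangles are structured, arXiv:1904.02212.
6. P. Collet and J.-P. Eckmann, The number of large graphs with a positive density of triangles, arXiv:math-ph/0203009.
7. C. Cooper, M. Dyer and C. Greenhill, Triangle processes on graphs with given degree sequence, arXiv:2301.08499.
8. M. Harel, F. Mousset and W. Samotij, Upper tails via high moments and entropic stability, *Duke Math. J.* 171 (2022) 2089.
9. S. Chakraborty, R. van der Hofstad and F. den Hollander, Sparse random graphs with many triangles, arXiv:2112.06526.
10. S. Ganguly, E. Hiesmayr and K. Nam, Upper tail behavior of the number of triangles in random graphs with constant average degree, arXiv:2202.06916.
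11. A. Basak and S. Karmakar, Upper tail large deviations of regular subgraph counts in sparse random regular graphs, arXiv:2610.31590.
12. B. D. McKay, Subgraphs of random graphs with specified degrees, *Congr. Numer.* 33 (1981) 213; see also P. Gao and Y. Ohapkin, arXiv:2007.02216.
13. M. Charikar, V. Guruswami and A. Wirth, Clustering with qualitative information, *J. Comput. Syst. Sci.* 71 (2005) 360.
14. S. Davies, B. Moseley and H. Newman, Fast combinatorial algorithms for min max correlation clustering, arXiv:2301.13079.

## Appendix A. Subgraph probabilities

Lemma 1 is a standard switching estimate [12], which we prove for completeness. Write $\Gamma(u)$ for the closed neighbourhood of $u$. Fix $H$ and a pair $uv\notin H$, and put $b=(k_u-d_u)(k_v-d_v)$ and $S'=S-2|H|$. Split the graphs containing $H$ into $\mathcal A$, those that contain $uv$, and $\mathcal B$, the rest.

In a graph of $\mathcal A$, choose an oriented edge $xy\notin H$ with $x\notin\Gamma(u)$ and $y\notin\Gamma(v)$. Replace $uv,xy$ by $ux,vy$. There are at least $S'-4q^2$ choices, and each graph of $\mathcal B$ arises at most $b$ times. Hence

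$$\mathbb P(uv\in G\mid H\subset G)\le\frac b{\max(1,S'-4q^2)}.$$

In a graph of $\mathcal B$, choose edges $ux,vy\notin H$, and an oriented edge $x'y'\notin H$ that avoids $\Gamma(x)\cup\Gamma(y)$. Replace these three edges by $uv,xx',yy'$. There are at least $b(S'-8q^2)$ choices, and each graph of $\mathcal A$ arises at most $S'^2$ times.

For $S'\ge\epsilon S$, the two estimates show that the conditional probability is $(b/S')e^{O(q^2/S)}$. Adding edges one at a time proves (b).

For (a), start from $F$, so that $S'\ge S/2$, and add the edges of $J$ one at a time. The denominators $\max(1,S'-2j-4q^2)$ are non-increasing in $j$. Their geometric mean over all $j<S'/2$ is $(1+o(1))S'/e\ge S/6$. The first $|J|$ of them therefore have product at least $(S/6)^{|J|}$. ∎

## Appendix B. Diamonds and cores

*Proof of Lemma 2.* Give each pair $uv$ the weight $w_{uv}=N^\theta k_uk_v/S$, and multiply weights over edges. For an admissible $J$ we need three totals.

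- All diamonds have total weight at most $N^{5\theta}S^{-5}(\sum k_i^3)^2(\sum k_i^2)^2\le CN^{5\theta}q^2/N$.
- Call a path $xvy$ with $xy\in J$ a *page* on $J$. The pages have total weight at most $C|J|N^{2\theta}q^2/N$.
- The pairs that close a two-edge path of $J$ have total weight at most
$$\frac{N^\theta}{2S}\sum_u\Big(\sum_{x:\,ux\in J}k_x\Big)^2\le\frac{N^\theta|J|}S\sum_{i\le q}k_i^2 ,$$
by Cauchy–Schwarz. Hölder's inequality and (1) give $\sum_{i\le q}k_i^2\le N^{1-c}$.

For small $\theta$ these totals are at most $\xi$, $\xi|J|$ and $\xi|J|$ respectively, where $\xi=N^{-2\theta}$.

Build $H$ from $F$ as follows. First add a maximal family of edge-disjoint diamonds of $H\setminus F$. Every diamond of $H$ now has an edge in the current graph. Then perform two rounds, each consisting of two steps:

1. Add a maximal edge-disjoint family of pages of $H$ on the current graph, using only new edges.
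2. Add every edge of $H$ that closes a two-edge path of the current graph.

By maximality, a round completes every triangle of $H$ that had an edge present at its start. Two rounds therefore complete every diamond and produce $H$.

For each of these four steps $J\to J'$ and each $y\ge1$,

$$\sum_{J'}w(J'\setminus J)\,y^{|J'|}\le\big(ye^{\xi y^2}\big)^{|J|}.$$

Apply this four times, starting from the last step with $y=1$. The resulting value satisfies $y\le e^{5\xi}$. Summing over the initial diamonds then gives at most $y^{|F|}e^{\xi y^5}\le e^{5\xi|F|+2\xi}$. ∎

*Proof of Lemma 3.* Select each node independently with probability $(\log t)/t$. Let $F_0$ consist of the edges of $F$ that meet a selected node, or whose ends have no selected common neighbour in $K$. Its expected size is at most $\epsilon_t|F|$. Every other edge of $F$ closes a path through a selected node, and both edges of that path lie in $(K\setminus F)\cup F_0$. ∎

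## Appendix C. Entropic argument

We prove Lemma 4.

*Part (a).* A $(k+1)$-clique $Q$ on nodes of degree $k$ is a component, so such cliques in $G$ are disjoint. Hence $z^T$ is at least the sum of $\prod_Q(z^{T(Q)}-1)$ over the families of type $\mathbf j$ present in $G$. For $k\ge\frac34k_*$ we have $z^{T(Q)}\ge N$. Taking expectations with Lemma 1(b) proves (a).

*Step 1: reduction to the core.* Let $V_0$ be the set of nodes of degree above $D$, and let $t=\lceil\theta k_*/6\rceil$. Then $z=N^{o(1)}$, $z^t=N^{\theta/2+o(1)}$ and $T_0\le M(D)$. Every core has $o(N)$ edges, by (1).

Use (6), expand over sets of lone triangles, and apply Lemma 1(a) and Lemma 2 with $F=K$. This gives

$$\mathbb E[z^Te^{T_1+X};\text{core}=K]\le z^{T(K)}\,\mathbb P(K\subset G)\,e^{N^{-\theta}|K|+\beta M(D)+N^{o(1)}}. \tag{15}$$

*Step 2: the weight of a core.* Let $d_v$ be the degrees in $K$, and let $\omega$ be its number of induced two-edge paths. Since $\sum_v\binom{d_v}2=3T(K)+\omega$,

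$$z^{T(K)}\pi(K)=e^{-2\alpha\omega}\prod_{v\in V(K)}\binom{k_v}{d_v}g_{d_v}.$$

Let $U$ be the set of nodes with $d_v\ge\frac34k_*$, and call the other nodes of $K$ *light*. For $j\ge\frac34k_*$ we have $g_{j+1}/g_j\ge cN^{1/4}$. So the factor of a node $v\in U$ is at most $g_{k_v}N^{-(k_v-d_v)/9}$. The factor of a light node is at most $(De^{\alpha d_v}S^{-1/2})^{d_v}\le N^{-d_v/9}$. Put

$$f_1=\sum_{v\in U}(k_v-d_v)+\sum_{v\text{ light}}d_v .$$

We use the following theorem of [13]. If $x$ is a $[0,1]$-valued pseudometric on the nodes of a graph $K$, then $K$ can be made a disjoint union of cliques by changing at most

$$4\Big[\sum_{uv\in K}x_{uv}+\sum_{uv\notin K}(1-x_{uv})\Big]$$

pairs. As in [14], take the Jaccard distance $x_{uv}=|\Gamma(u)\triangle\Gamma(v)|/|\Gamma(u)\cup\Gamma(v)|$ between closed neighbourhoods in $K$. All denominators are at least $t$. The numerators in the two sums add up to $2\omega$ and $\omega$ respectively. So $12\omega/t$ changes suffice.

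Partition $U$ into blocks so as to minimize the number $f_2$ of *edits*. An edit is a non-edge inside a block, or an edge of $K$ not inside a block. Deleting the edges at light nodes shows that $f_2\le12\omega/t+f_1$. By minimality, each node is adjacent to at least half of the other nodes of its block, so blocks have at most $2D+1$ nodes. With $f=f_1+f_2$ and $c_1=\theta/72$, we obtain

$$z^{T(K)}\pi(K)\le N^{-c_1f}\prod_{v\in U}g_{k_v}. \tag{16}$$

Let $u_k$ be the number of nodes of degree $k$ in $U$. Define

$$j_k(G)=\lfloor u_k/(k+1)\rfloor,\qquad Y=T_1+X+f .$$

*Step 3: counting cores.* Mark a node of $U$ if $d_v<k_v$ or if it meets an edit. At most $2f$ nodes are marked. An unmarked node of degree $k$ lies in a block of size $k+1$.

Given the marked partition and $f$, there are $N^{o(f)}$ possible cores. To see this, note first that the missing edges are chosen among at most $4fD$ pairs. Next apply Lemma 3 to the set $F$ of edges not inside blocks. There are at most $N^{2\epsilon_tf}$ choices of $F_0$. Every other edge of $F$ closes a path that uses an edge of $F_0$, which leaves at most $2Df$ candidates. Choosing at most $f$ pairs from either list of candidates can be done in at most $(CD)^f$ ways.

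It follows that, for fixed $U$ and any constant $C$,

$$\sum_KC^fN^{-c_1f}\le2\sum_{\text{marked partitions}}y^{\#\text{marks}},\qquad y=N^{-c_1/4}. \tag{17}$$

By the exponential formula, the sum on the right is at most $e^{\mathcal F}\prod_ku_k!\,x_k^{-u_k}$ for any positive numbers $x_k$. Here, with $\sigma=y\sum_kx_k$,

$$\mathcal F=\sum_k\sum_{i=0}^k\frac{x_k^{k+1-i}}{(k+1-i)!}\,\frac{\sigma^i}{i!}+e^\sigma-1 .$$

The double sum describes blocks with $i$ marks and at least one unmarked node. The term $e^\sigma-1$ describes fully marked blocks.

Choose $x_k^{k+1}=(k+1)!\,(j_k+1)$. Then $1\le x_k\le N^{o(1)}$ and $\sigma\le N^{-c}$, so

$$\mathcal F\le\sum_k(j_k+1)e^{(k+1)\sigma}+1\le(1+N^{-c})|\mathbf j|+N^{o(1)}.$$

By Stirling's formula, (17) is at most

$$e^{N^{-c}|\mathbf j|+N^{o(1)}}\prod_k\frac{u_k!}{(k+1)!^{\,j_k}\,j_k!}. \tag{18}$$

*Step 4: summation.* We have $|K|\le e_{\mathbf j}+D^3+f$, and hence $R(|K|)\le R(e_{\mathbf j})2^{D^3+f}$. Insert Lemma 1(b), (16) and (18) into (15), and multiply by the $\prod_k\binom{n_k}{u_k}$ choices of $U$.

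Replacing $u_k$ by $(k+1)j_k$ costs at most $(N\max(1,g_k))^k$ for each $k$. At most $(D+1)^D$ vectors $(u_k)$ give the same $\mathbf j$. Together these factors are at most $\exp(N^{o(1)})$. What remains is $W(\mathbf j)$ times the error factor stated in (b), which proves (b).

*Part (c).* Call a block *clean* if it has no mark. A clean block is an isolated clique of $G$ with more than $\frac34k_*$ nodes. Consider a node of degree at most $D_1$ that lies on a triangle but in no clean block. It has at least one of the following properties:

- it lies on a lone triangle, or meets an edge of $G^\diamond\setminus K$;
- it is light or marked;
- it lies in a block of size at most $D_1+1$ that contains a mark.

There are at most $CD_1Y$ such nodes. So the sum of $k_v^2$ over all nodes that lie on a triangle but in no clean block is at most $E$. This sum bounds the number of triangles outside clean blocks. It also bounds the amount by which $B(\mathbf j)$ exceeds the number of triangles inside clean blocks, since every node of $U$ lies on a triangle. This proves (c). ∎
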